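# The whole Steklov spectrum of a thin dumbbell: sharp uniform errors, a crossover law, and end corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucur, Henrot and Michetti found the leading term of each fixed Steklov eigenvalue of a dumbbell in $\mathbb R^n$ as the width $\varepsilon$ of the tube tends to zero. We prove an error estimate for their formula that is uniform in the index $k$ and sharp in both parameters. In particular, their formula holds if and only if $k=o(\varepsilon^{-(n-1)/(2n-3)})$. We then give a corrected formula that holds uniformly for all $k\ge1$. For fixed $k$ we compute the next terms in every dimension and prove strong convergence of the eigenfunctions, with a rate.

## 1. Setting and results

### 1.1 The dumbbell

Let $n\ge2$ and $d=n-1$, and write points as $(x,y)\in\mathbb R\times\mathbb R^d$. Put $x_1=0$, $x_2=L$ and $p_i=(x_i,0)$.

The *bells* $D_1,D_2$ are bounded connected Lipschitz domains with disjoint closures. Within distance $\delta$ of the segment $[p_1,p_2]$ they coincide with $\{x<0\}$ and $\{x>L\}$ respectively. Let $\rho>0$ be Lipschitz on $[0,L]$. Let $Q$ be a connected Lipschitz domain contained in the unit ball of $\mathbb R^d$, with $Q=(-1,1)$ if $n=2$. Set
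$$T=T_\varepsilon=\{0<x<L,\ y\in\varepsilon\rho(x)Q\},\qquad \rho_i=\rho(x_i),\qquad \Gamma_i=\{x_i\}\times\varepsilon\rho_iQ,$$
$$\Omega=D_1\cup\Gamma_1\cup T\cup\Gamma_2\cup D_2 .$$
The lateral boundary of $T$ is denoted by $\Sigma$. The Steklov eigenvalues $0=\sigma_0<\sigma_1\le\cdots$ of $\Omega$ are the min–max values of $a/b$ on $H^1(\Omega)$, where
$$a(v)=\int_\Omega|\nabla v|^2,\qquad b(v)=\int_{\partial\Omega}v^2 .$$
The eigenfunctions $u_k$ are $b$-orthonormal.

Put $P_i=|\partial D_i|$, $A=|Q|\rho^d$ and $S=|\partial Q|\rho^{d-1}$. Thus $A=2\rho$ and $S=2$ if $n=2$. Let $\alpha_1<\alpha_2<\cdots$ be the Dirichlet eigenvalues of $-(AV')'=\alpha SV$ on $(0,L)$. Define numbers $s_k$ and functions $V_k$ as follows.

* **$n=2$.** Here $s_k=\varepsilon\mu_k$, where $0=\mu_0<\mu_1<\cdots$ are the eigenvalues of $-(AV')'=\mu SV$ with $(-1)^i(AV')(x_i)=\mu P_iV(x_i)$. The eigenfunction $V_k$ is normalized by $\int SV_k^2+\sum P_iV_k(x_i)^2=1$.
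* **$n\ge3$, $k\ge2$.** Here $s_k=\varepsilon\alpha_{k-1}$, and $V_k$ is the Dirichlet eigenfunction for $\alpha_{k-1}$ with $\int SV_k^2=1$.
* **$n\ge3$, $k=1$.** Here $s_1=\gamma\varepsilon^{n-1}$, where $\gamma=(P_1^{-1}+P_2^{-1})/\mathcal R$ and $\mathcal R=\int_0^L A^{-1}$. The function $V_1$ has $AV_1'$ constant, $\sum P_iV_1(x_i)=0$ and $\sum P_iV_1(x_i)^2=1$.

### 1.2 Previous results

Bucur, Henrot and Michetti [BHM, Theorems 1.1–1.3] treat the case where $Q$ is a ball and $\rho$ is smooth. Their proof also uses that $\rho'$ is bounded. They show that **for each fixed $k$, $\sigma_k/s_k\to1$**, and that the rescaled eigenfunctions converge weakly in $H^1(T_1)$. They give no rate. To my knowledge this is still the best result for the Steklov dumbbell.

There are finer results for related problems. Nazarov [N] studies the Steklov problem on the planar junction of one rectangle with a thin rectangle. According to his abstract, he obtains correction terms and some medium-frequency series. For the Neumann Laplacian on dumbbells with a straight neck, expansions of fixed eigenvalues are due to Gadyl'shin [G] for $n=3$ and to Beck, Canzani and Marzuola [BCM] for $n=2$. An abstract first-order perturbation theory for fixed eigenvalues is developed in [BORS].

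### 1.3 New results

Let $\sigma_*=\min_i\sigma_1(D_i)$ be the smallest positive Steklov eigenvalue of the bells, and put
$$\theta=\begin{cases}\varepsilon\log(1/\varepsilon),&n=2,\\ \varepsilon,&n\ge3,\end{cases}\qquad k_*=\varepsilon^{-\frac{n-1}{2n-3}},\qquad X=\varepsilon^{n-1}k^{2n-3}=(k/k_*)^{2n-3}.$$

**Theorem 1 (sharp uniform error).** Fix $\beta\in(0,1)$. There are $c,C,\varepsilon_0>0$ such that, for all $\varepsilon<\varepsilon_0$ and all $k\ge1$:

(a) $|\sigma_k/s_k-1|\le C(\theta+X)$;

(b) if $s_k\le(1-\beta)\sigma_*$, then $|\sigma_k/s_k-1|\le C\theta$;

(c) if $s_k\ge(1+\beta)\sigma_*$, then $c\min(1,X)\le1-\sigma_k/s_k\le C\min(1,X)$.

Theorem 3 shows that the order $\theta$ in (b) cannot be improved in any dimension.

To describe the whole spectrum, let $\omega_d$ be the volume of the unit ball of $\mathbb R^d$, and put
$$c_T=\frac1\pi\int_0^L\sqrt{S/A}\,dx,\qquad c_D=\frac{\omega_d(P_1+P_2)}{(2\pi)^d}.$$
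For $t>0$ let $K(t)=K_e+K_o$. Here $K_e>0$ solves $K_e\tanh K_e=t$. For $t>1$, $K_o>0$ solves $K_o\coth K_o=t$, and $K_o=0$ for $t\le1$. Define
$$F(s)=c_Ds^d+c_T\sqrt s\quad(n\ge3),\qquad F(s)=c_Ds+\frac1\pi\int_0^L\frac{K(s\rho)}{\rho}\,dx\quad(n=2).$$
We have $K_e^2/t=K_e\coth K_e$ and $K_o^2/t=K_o\tanh K_o$. Hence $F(s)/\sqrt s$ increases continuously and strictly from $c_T$ to $\infty$. So
$$\Psi(F(s))=c_T^2\,s/F(s)^2$$
defines a function $\Psi$ on $(0,\infty)$ that decreases strictly from $1$ to $0$.

**Theorem 2 (the whole spectrum).**
$$\lim_{\varepsilon\to0}\ \sup_{k\ge1}\ \left|\frac{\sigma_k}{s_k\,\Psi(k/k_*)}-1\right|=0 .$$
In particular, for $k=k(\varepsilon)$, we have $\sigma_k/s_k\to1$ if and only if $k=o(k_*)$.

The next terms involve two kinds of constants. Let $E(\xi)=-\frac1\pi\log|\xi|$ if $n=2$, and $E(\xi)=\frac{2|\xi|^{2-n}}{(n-2)|\mathbb S^{n-1}|}$ if $n\ge3$. Let $G_i=E(\cdot-p_i)+h_i$ solve
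$$\Delta G_i=0\ \text{ in }D_i,\qquad \partial_\nu G_i=\delta_{p_i}-1/P_i,\qquad \int_{\partial D_i}G_i=0 .$$
Here $h_i\in H^1(D_i)$ solves a Neumann problem whose data are bounded, have mean zero, and are constant near $p_i$. So $h_i$ is smooth near $p_i$, and we set $H_i=h_i(p_i)$.

Let $\Xi=\{\xi_1<0\}\cup([0,\infty)\times Q)$, a half-space with a pipe attached. For $n\ge3$, let $\mathcal D$ be the Hilbert space of functions with $\nabla v\in L^2(\Xi)$ and $v\in L^{2n/(n-2)}(\{\xi_1<0\})$, normed by $\|\nabla v\|_2$. Let $\kappa>0$ be the squared norm on $\mathcal D$ of the functional "mean value over $\{0\}\times Q$". When $n=3$ and $Q$ is the unit disc, $\pi\kappa$ is Rayleigh's end correction for a flanged pipe [Ra].

**Theorem 3 (next terms).** Fix $k\ge1$. The constants below may depend on $k$, and $\delta_{n3}$ is the Kronecker symbol.

(i) If $n=2$, then
$$\sigma_k=\varepsilon\mu_k-\varepsilon^2\mu_k\sum_{i=1}^2V_k(x_i)^2\Big[\mu_kP_i^2\Big(\frac1\pi\log\frac{e\pi}{4\varepsilon\rho_i}+H_i\Big)-2\rho_i\Big]+O(\varepsilon^3\log^2\varepsilon).$$

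(ii) If $n\ge3$ and $k\ge2$, then
$$\sigma_k=\varepsilon\alpha_{k-1}-\varepsilon^2\sum_{i=1}^2(AV_k')(x_i)^2\Big[\kappa\rho_i^{2-n}-\frac{\delta_{n3}}{\alpha_{k-1}P_i}\Big]+O(\varepsilon^3).$$

(iii) If $n\ge3$, then
$$\sigma_1=\gamma\varepsilon^{n-1}-\gamma\varepsilon^n\Big[\frac{\kappa(\rho_1^{2-n}+\rho_2^{2-n})}{\mathcal R}+\delta_{n3}\int_0^LSV_1^2\Big]+O(\varepsilon^{n+1}).$$

(iv) On $T_1$ put $v_1(x,y)=u_1(x,\varepsilon y)$, and $v_k(x,y)=\varepsilon^{(n-2)/2}u_k(x,\varepsilon y)$ for $k\ge2$. With a suitable choice of sign,
$$\|v_k-V_k\|_{H^1(T_1)}=O(\sqrt\varepsilon),\qquad\|v_k-V_k\|_{L^2(T_1)}=O(\theta).$$

The first correction to $\sigma_1$ never vanishes. This is clear in (iii). In (i), $V_k(x_i)=0$ would force $V_k'(x_i)=0$ and hence $V_k\equiv0$.

The proofs use classical tools: bracketing, IMS localization, the Prüfer angle, Rayleigh's end correction, and a quadratic quasimode estimate of Kato–Temple type. We also use one deep result.

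**Weyl's law** (Rozenblum [R, Theorem 1.2]; earlier [KLP] for $n=2$). *For a bounded Lipschitz domain $D\subset\mathbb R^{d+1}$, the number of Steklov eigenvalues below $\sigma$ is $((2\pi)^{-d}\omega_d|\partial D|+o(1))\sigma^d$ as $\sigma\to\infty$.*

As noted in [R, §1.2], the boundary need not be connected. It follows that this number is at most $C_D(1+\sigma^d)$ for all $\sigma>0$.

Throughout, $\varepsilon$ is small. Constants are independent of $\varepsilon$, and also of $k$ unless $k$ is said to be fixed.

## 2. Preliminaries

For $f\in H^1(0,L)$ put
$$\mathfrak a(f)=\varepsilon^d\int Af'^2,\qquad\mathfrak b(f)=\varepsilon^{d-1}\int Sf^2+\sum_iP_if(x_i)^2 .$$
Let $Jf\in H^1(\Omega)$ equal $f(x)$ in $T$ and $f(x_i)$ in $D_i$. For $v\in H^1(\Omega)$, let $\bar v(x)$ be the mean of $v$ over the cross-section of $T$ at $x$. Let $m_i(v)$ be the mean of $v$ over $\partial D_i$.

**Lemma 4.** For $v\in H^1(T)$, $\varphi=\varphi(x)$ and $p\in\{1,2\}$,
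$$\varepsilon^dA\bar v'=\int_{\varepsilon\rho Q}\Big(\partial_xv+\frac{\rho'}\rho\,y\cdot\nabla_yv\Big)dy,\tag{1}$$
$$(1-C\varepsilon^2)\,\mathfrak a(\bar v)\le\int_T\big(|\partial_xv|^2+\tfrac12|\nabla_yv|^2\big),\tag{2}$$
$$\int_\Sigma\varphi=\varepsilon^{d-1}\int_0^LS_\varepsilon\varphi,\quad\text{where } S\le S_\varepsilon\le(1+C\varepsilon^2)S,\tag{3}$$
$$\int_\Sigma|v-\bar v|^p\le C_1\varepsilon^{p-1}\int_T|\nabla_yv|^p.\tag{4}$$
For $v\in H^1(\Omega)$,
$$\varepsilon^d\big(\bar v(x_i)-m_i(v)\big)^2\le C\theta\int_{D_i}|\nabla v|^2,\tag{5}$$
$$\|v\|_{H^1(T)}^2+\varepsilon^d\sup\bar v^2\le C\big(a(v)+\varepsilon^dm_1(v)^2\big).\tag{6}$$

*Proof.* Differentiating $\bar v(x)=|Q|^{-1}\int_Qv(x,\varepsilon\rho(x)z)\,dz$ gives (1). Cauchy–Schwarz and $|y|\le C\varepsilon$ then give (2).

In the coordinates $(x,z)\in(0,L)\times\partial Q$, the area element of $\Sigma$ is $(\varepsilon\rho)^{d-1}(1+\varepsilon^2\rho'^2(z\cdot\nu_Q)^2)^{1/2}$. This gives (3). Together with the scaled trace–Poincaré inequality on $Q$, it gives (4).

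For (5), let $r=\varepsilon\rho_i$. For $0\le j\le l$, let $\mathcal A_j$ be the half-annulus in $D_i$ centred at $p_i$ with radii $2^jr$ and $2^{j+1}r$, where $\delta/2<2^{l+1}r\le\delta$. Let $t_j$ be the mean of $v$ on $\mathcal A_j$. The scaled trace and Poincaré inequalities give
$$|\bar v(x_i)-t_0|\le Cr^{1-n/2}\|\nabla v\|_{L^2(D_i)},\qquad|t_l-m_i(v)|\le C\|\nabla v\|_{L^2(D_i)},$$
$$|t_j-t_{j+1}|\le C(2^jr)^{1-n/2}\|\nabla v\|_{L^2(\mathcal A_j\cup\mathcal A_{j+1})}.$$
Add these, and use Cauchy–Schwarz with $\sum_{j\le l}(2^jr)^{2-n}\le C\theta\varepsilon^{-d}$.

Finally, (6) follows from (2), (5) and Poincaré's inequality on cross-sections. ∎

Let $0=\tau_0<\tau_1<\cdots$ be the eigenvalues of $\mathfrak a/\mathfrak b$. For $k\ge1$, let $f_k$ be the eigenfunction with $\int Af_k'^2=1$. If $n=2$, then $\tau_k=s_k$ and $f_k=V_k/\sqrt{\mu_k}$.

**Lemma 5.** Uniformly in $j,k\ge1$, and with $\alpha_0=0$,
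$$c_T\sqrt{\alpha_j}=j+O(1),\qquad\sqrt{\alpha_{j+1}}-\sqrt{\alpha_j}\ge c,\tag{7}$$
$$c_T\sqrt{s_k/\varepsilon}=k+O(1),\qquad s_k\ge\varepsilon\alpha_{k-1},\qquad|\tau_k/s_k-1|\le C\varepsilon.\tag{8}$$
If $n\ge3$, $k$ is fixed and $\eta=\varepsilon^{n-2}$, then
$$\frac{\tau_k}\varepsilon=\alpha_{k-1}+\eta\sum_i\frac{(AV_k')(x_i)^2}{\alpha_{k-1}P_i}+O(\eta^2)\quad(k\ge2),\qquad\frac{\tau_1}{s_1}=1-\eta\int SV_1^2+O(\eta^2).\tag{9}$$
Moreover, in $C^1[0,L]$ and up to sign, $f_k=V_k/\sqrt{\alpha_{k-1}}+O(\eta)$ for $k\ge2$, and $f_1=V_1/\sqrt\gamma+O(\eta)$.

*Proof.* The Prüfer angle, defined by $\tan\varphi=\sqrt{\alpha AS}\,V/(AV')$ and $\varphi(0)=0$, satisfies
$$\varphi'=\sqrt{\alpha S/A}+\frac{(AS)'}{4AS}\sin2\varphi .$$
We have $\varphi(L)=j\pi$ at $\alpha=\alpha_j$. By Gronwall's lemma, $\varphi(L)$ is a Lipschitz function of $\sqrt\alpha$. This gives (7).

Since $H_0^1$ has codimension two in $H^1$, we have $\varepsilon\alpha_{k-1}\le\tau_k\le\varepsilon\alpha_{k+1}$. Together with (7) and the definition of $s_k$, this gives the first two statements in (8). The third is trivial for $n=2$, so let $n\ge3$.

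Write $\tau=\varepsilon\lambda>0$ and $g=Af'$. The eigenvalue equation becomes
$$g'=-\lambda Sf,\qquad(-1)^i\eta\,g(x_i)=\lambda P_if(x_i).\tag{10}$$
Eliminating $f$ shows that $g$ is an eigenfunction, with eigenvalue $\lambda$, of the Robin quotient
$$\Big(\int g'^2/S+\eta\sum_ig(x_i)^2/P_i\Big)\Big/\int g^2/A .$$
Conversely, $f=-g'/(\lambda S)$ recovers $f$ from $g$. So $\tau_k=\varepsilon\lambda_k(\eta)$, where $\lambda_1(\eta)<\lambda_2(\eta)<\cdots$ are the Robin eigenvalues. At $\eta=0$ the same correspondence gives $\lambda_k(0)=\alpha_{k-1}$ for $k\ge2$. Also $\lambda_1(0)=0$, with $g=\mathcal R^{-1/2}$.

The trace inequality and min–max give
$$\lambda_k(0)\le\lambda_k(\eta)\le(1+C\eta)\lambda_k(0)+C\eta .$$
This proves the last statement of (8) for $k\ge2$.

For fixed $k$, the simple eigenvalue $\lambda_k$ and its eigenfunction $g\in H^1$, normalized by $\int g^2/A=1$, are analytic in $\eta$ [K, Chapter VII]. The derivative is $\lambda_k'(0)=\sum g(x_i)^2/P_i$. This gives (9) for $k\ge2$. It also gives $\lambda_1=\gamma\eta+O(\eta^2)$, which completes (8). The statements about $f_k$ follow from $f'=g/A$ and the boundary values in (10).

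Finally, test the equation for $f_1$ with $V_1$, and use $\int AV_1'\varphi'=\gamma\sum P_iV_1(x_i)\varphi(x_i)$. We obtain
$$\gamma\sum P_i(f_1V_1)(x_i)=\frac{\lambda_1}\eta\Big(\sum P_i(f_1V_1)(x_i)+\eta\int Sf_1V_1\Big),$$
which gives (9) for $k=1$. ∎

## 3. Counting functions

The *index* of a quadratic form is the largest dimension of a subspace on which it is negative definite. Write $D=D_1\cup D_2$. Let $N(\sigma)$, $N_D(\sigma)$ and $N_T(\sigma)$ be the indices of
$$a-\sigma b,\qquad\int_D|\nabla v|^2-\sigma\int_{\partial D}v^2,\qquad\int_T|\nabla v|^2-\sigma\int_\Sigma v^2$$
on $H^1(\Omega)$, $H^1(D)$ and $H^1(T)$ respectively. Thus $N(\sigma)=\#\{k\ge0:\sigma_k<\sigma\}$. A superscript $0$ means restriction to functions vanishing on $\Gamma_1\cup\Gamma_2$. Extension by zero and restriction give
$$N_D^0+N_T^0\le N\le N_D+N_T.\tag{11}$$

**Lemma 6 (the tube).** There is $c_0>0$ such that, for $0<\varepsilon\sigma\le c_0$,
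$$\int_T|\nabla v|^2-\sigma\int_\Sigma v^2\ge(1-C\varepsilon^2)\,\mathfrak a(\bar v)-\sigma(1+C\varepsilon^2+C\varepsilon\sigma)\,\varepsilon^{d-1}\!\int S\bar v^2,\tag{12}$$
$$N_T(\sigma)\le(1+C\varepsilon^2+C\varepsilon\sigma)\,c_T\sqrt{\sigma/\varepsilon}+C.\tag{13}$$
For all $\sigma>0$,
$$N_T^0(\sigma)\ge\#\{j\ge1:\varepsilon\alpha_j<\sigma\}\ge c_T\sqrt{\sigma/\varepsilon}-C,\tag{14}$$
$$N_T(\sigma)\le C\varepsilon^{-1}\big(1+(\varepsilon\sigma)^d\big).\tag{15}$$

*Proof.* Use $v^2\le(1+t)\bar v^2+(1+t^{-1})(v-\bar v)^2$ with $t=4C_1\varepsilon\sigma\le1$. By (4),
$$\sigma(1+t^{-1})\int_\Sigma(v-\bar v)^2\le\frac12\int_T|\nabla_yv|^2 .$$
Now (2) and (3) give (12). The one-dimensional Neumann and Dirichlet counting functions differ by at most two, so (12) and (7) give (13). Test functions depending only on $x$ give (14).

For (15), cut $T$ into $O(1/\varepsilon)$ pieces of length comparable to $\varepsilon$. After dilation by $1/\varepsilon$, each piece is uniformly bi-Lipschitz equivalent to $(0,1)\times Q$. So each contributes at most $C(1+(\varepsilon\sigma)^d)$. ∎

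**Lemma 7 (the bells).** Both $N_D(\sigma)/\sigma^d$ and $N_D^0(\sigma)/\sigma^d$ tend to $c_D$ as $\varepsilon\to0$ and $\sigma\to\infty$, at arbitrary relative speeds.

*Proof.* For $N_D$ this is Weyl's law, and $N_D^0\le N_D$.

Fix a small $t>0$. Choose smooth $\chi,\psi$ with $\chi^2+\psi^2=1$, where $\psi=1$ on the balls $B(p_i,t/2)$ and $\psi$ is supported in the balls $B(p_i,t)$. For harmonic $v\in H^1(D)$,
$$\begin{aligned}\int_D\big(|\nabla(\chi v)|^2+|\nabla(\psi v)|^2\big)&=\int_D|\nabla v|^2+\int_D(|\nabla\chi|^2+|\nabla\psi|^2)v^2\\&\le(1+t)\int_D|\nabla v|^2+C_t\int_{\partial D}v^2 .\end{aligned}$$
The inequality is Ehrling's lemma. It applies because $H^1(D)\subset L^2(D)$ is compact and the trace is injective on harmonic functions.

Let $\sigma>C_t/t^2$. Let $v\neq0$ lie in the span of the Steklov eigenfunctions of $D$ with eigenvalues below $(1-t)\sigma$. Then the right side above is less than $\sigma\int_{\partial D}((\chi v)^2+(\psi v)^2)$.

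If $\varepsilon\max\rho<t/2$, then $\chi v$ vanishes on $\Gamma_1\cup\Gamma_2$. The function $\psi v$ is supported in two half-balls of radius $t$, whose Steklov counting functions are at most $C(1+(t\sigma)^d)$ by scaling. Therefore
$$N_D((1-t)\sigma)\le N_D^0(\sigma)+C(1+(t\sigma)^d),$$
with $C$ independent of $t$. Divide by $\sigma^d$, take the lower limit, and let $t\to0$. ∎

## 4. Proofs of Theorems 1 and 2

We have $a(Jf)=\mathfrak a(f)$ and $b(Jf)\ge(1-C\varepsilon^d)\mathfrak b(f)$. By min–max and (8),
$$\sigma_k\le(1+C\varepsilon)s_k\qquad\text{for all }k\ge1.\tag{16}$$

### Proof of Theorem 1(b)

The idea is to bound the energy of each bell from below by that of a short extension of the tube.

By (16) we may choose $\sigma$ with $\sigma_k<\sigma<(1-\beta/2)\sigma_*$. Let $v\in H^1(\Omega)$ and $m_i=m_i(v)$. By the definition of $\sigma_*$,
$$\int_{\partial D_i}v^2\le P_im_i^2+\sigma_*^{-1}\int_{D_i}|\nabla v|^2 .$$
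Let $\ell$ be a sufficiently large constant multiple of $\theta$. Then (5) gives
$$\begin{aligned}\int_{D_i}|\nabla v|^2-\sigma\int_{\partial D_i}v^2&\ge\frac\beta2\int_{D_i}|\nabla v|^2-\sigma P_im_i^2\\&\ge\varepsilon^dA(x_i)\frac{(\bar v(x_i)-m_i)^2}\ell-\sigma P_im_i^2 .\end{aligned}$$

Extend $\bar v$ to a continuous function $\tilde f$ on $[-\ell,L+\ell]$ that is affine on the two added intervals and has end values $m_1,m_2$. Extend $A$ and $S$ by constants. Adding (12) to the last inequality, we get
$$a(v)-\sigma b(v)\ge(1-C\varepsilon^2)\varepsilon^d\int_{-\ell}^{L+\ell}A\tilde f'^2-\sigma(1+C\varepsilon)\Big(\varepsilon^{d-1}\int_{-\ell}^{L+\ell}S\tilde f^2+\sum P_im_i^2\Big).$$

Put $f(x)=\tilde f(-\ell+(1+2\ell/L)x)$ for $x\in[0,L]$. This change of variable moves points by at most $\ell$, and $A,S$ are positive and Lipschitz. Hence
$$a(v)-\sigma b(v)\ge(1-C\theta)\,\mathfrak a(f)-\sigma(1+C\theta)\,\mathfrak b(f).$$
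The map $v\mapsto f$ is linear, and the form on the left has index at least $k+1$. So the form on the right does too, which gives $\tau_k\le(1+C\theta)\sigma$. Let $\sigma\downarrow\sigma_k$, and use (8) and (16). ∎

### Proof of Theorem 1(a) and the upper bound in (c)

By (b) we may assume $s_k\ge\sigma_*/2$. Then $\varepsilon k^2\ge c$ and $s_k\asymp\varepsilon k^2$. Since $X=(\varepsilon k^2)^d/k$, we have
$$1/k+\varepsilon k\le CX .$$
In view of (16) and $\sigma_k\ge0$, it suffices to show $\sigma_k\ge(1-CX)s_k$ when $X$ is below a small constant.

In that case $\varepsilon\sigma_k\le C(\varepsilon k)^2\le CX^2<c_0$. Apply (11), (13) and $N_D(\sigma)\le C(1+\sigma^d)$, and let $\sigma\downarrow\sigma_k$:
$$k+1\le(1+CX)\,c_T\sqrt{\sigma_k/\varepsilon}+CkX .$$
On the other hand, (8) gives $c_T\sqrt{s_k/\varepsilon}\le k(1+CX)$. The claim follows. ∎

### Proof of the lower bound in Theorem 1(c)

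Let $B$ be a large constant.

*Case $s_k\ge B$.* If $\sigma_k\le s_k/2$ there is nothing to prove. Otherwise Lemma 7 gives $N_D^0(\sigma_k)\ge cs_k^d$. By (8), (11) and (14),
$$c_T\sqrt{s_k/\varepsilon}+C\ge k\ge N(\sigma_k)\ge c_T\sqrt{\sigma_k/\varepsilon}-C+cs_k^d .$$
For large $B$, the constants are absorbed by half of $cs_k^d$, and $s_k^d\asymp kX$. Dividing by $c_T\sqrt{s_k/\varepsilon}\asymp k$ gives $1-\sqrt{\sigma_k/s_k}\ge cX$.

*Case $(1+\beta)\sigma_*\le s_k\le B$.* Here $k\asymp\varepsilon^{-1/2}$ and $X\asymp1/k$. The Steklov spectrum of $D$ contains $0,0,\sigma_*$. Functions vanishing near $p_1$ and $p_2$ are dense in $H^1(D)$. Hence $N_D^0((1+\beta/2)\sigma_*)\ge3$ for small $\varepsilon$.

By (7) and (8),
$$\varepsilon\alpha_{k-2}=s_k(1+O(1/k))\ge(1+\beta/2)\sigma_* .$$
So for every $\sigma>\varepsilon\alpha_{k-2}$, (11) and (14) give $N(\sigma)\ge3+(k-2)$. Thus $\sigma_k\le\varepsilon\alpha_{k-2}$. By (7) and (8) again,
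$$1-\sigma_k/s_k\ge1-\alpha_{k-2}/\alpha_{k-1}\ge c/k .\qquad∎$$

### Proof of Theorem 2

Put $M(\sigma)=k_*F(\sigma/(\varepsilon k_*^2))$. Then $M(\sigma)=c_D\sigma^d+M_T(\sigma)$, where
$$M_T(\sigma)=c_T\sqrt{\sigma/\varepsilon}\quad(n\ge3),\qquad M_T(\sigma)=\frac\sigma\pi\int_0^L\frac{K(\varepsilon\sigma\rho)}{\varepsilon\sigma\rho}\,dx\quad(n=2).$$

**Claim.** Along every sequence with $\varepsilon\to0$ and $\sigma/\varepsilon\to\infty$, we have $N(\sigma)/M(\sigma)\to1$.

We have $M\ge c_T\sqrt{\sigma/\varepsilon}\to\infty$. Both $N_D$ and $N_D^0$ equal $c_D\sigma^d+o(M)$. This is trivial when $\sigma$ is bounded, and is Lemma 7 when $\sigma\to\infty$. By (11), it remains to show that $N_T$ and $N_T^0$ equal $M_T+o(M)$. Passing to a subsequence, assume $\varepsilon\sigma\to s\in[0,\infty]$.

*If $s=0$,* then $M_T\sim c_T\sqrt{\sigma/\varepsilon}$, and (13) and (14) apply.

*If $s>0$ and $n\ge3$,* then (15) gives $N_T+M_T=O(\varepsilon^{d-1}\sigma^d)=o(M)$.

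*If $s>0$ and $n=2$,* fix a large integer $m$ and cut $T$ at the points $t_j=jL/m$. The map $(x,y)\mapsto(x,y\rho(t_j)/\rho(x))$ takes the $j$-th piece onto a rectangle of length $L/m$ and half-width $r=\varepsilon\rho(t_j)$. Its differential is $I+O(1/m+\varepsilon)$.

On this rectangle, impose the Steklov condition on the long sides and the Neumann condition on the short sides. Separation of variables gives the eigenvalues
$$\xi\tanh(r\xi),\qquad\xi\coth(r\xi),\qquad\xi\in\tfrac{\pi m}L\{0,1,2,\dots\},$$
where the second value is $1/r$ at $\xi=0$. With the Dirichlet condition on the short sides, $\xi=0$ is omitted. In both cases the counting function is $\frac L{\pi mr}K(r\sigma)+O(1)$. By bracketing, for $\varepsilon<1/m$ both $N_T^0/\sigma$ and $N_T/\sigma$ lie between the two numbers
$$\frac1\pi\sum_{j=1}^m\frac Lm\,\frac{K\big((1\pm C/m)\varepsilon\sigma\rho(t_j)\big)}{\varepsilon\sigma\rho(t_j)}\pm\frac{Cm}\sigma .$$
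The function $K(t)/t$ is continuous on $(0,\infty]$, with value $2$ at $\infty$, and here $\sigma\to\infty$. Take the limit along the sequence, and then let $m\to\infty$. Both numbers tend to $\lim M_T/\sigma$. This proves the Claim.

To prove the theorem, it suffices to consider sequences $\varepsilon\to0$ along which $k$ is constant or $k\to\infty$. For constant $k$, use Theorem 1 and $\Psi(0+)=1$.

For $k\to\infty$, define $\tilde\sigma$ by $M(\tilde\sigma)=k$. By the definition of $\Psi$ and by (8),
$$\tilde\sigma=\varepsilon(k/c_T)^2\Psi(k/k_*)\sim s_k\Psi(k/k_*).$$
Also $\tilde\sigma/\varepsilon\to\infty$, because $M(B\varepsilon)$ stays bounded for each fixed $B$. Fix $t\in(0,1)$. Since $M(\sigma)/\sqrt\sigma$ is increasing, the Claim gives, eventually,
$$N((1+t)\tilde\sigma)\ge(1-o(1))\sqrt{1+t}\;k>k,\qquad N((1-t)\tilde\sigma)\le(1+o(1))\sqrt{1-t}\;k<k .$$
Hence $(1-t)\tilde\sigma\le\sigma_k<(1+t)\tilde\sigma$. ∎

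## 5. The corrector at the ends of the tube

For $n=2$ define $\kappa=\frac1\pi\log\frac{e\pi}4$.

**Lemma 8.** There is $W\in H^1_{\rm loc}(\overline\Xi)$ with the following properties.

* (W1) For every $v\in H^1(\Xi)$ with bounded support, $\int_\Xi\nabla W\cdot\nabla v$ is the mean of $v$ over $\{0\}\times Q$.
* (W2) $|W-E|+|\xi||\nabla(W-E)|\le C|\xi|^{1-n}$ for $\xi_1<0$, $|\xi|\ge2$.
* (W3) $W$ has mean $\kappa$ on every cross-section of the pipe, and $\int_{\xi_1>0}e^{c\xi_1}(|\nabla W|^2+(W-\kappa)^2)<\infty$ for some $c>0$.

*Proof.* **Case $n\ge3$.** Let $W\in\mathcal D$ be the Riesz representative of the mean over $\{0\}\times Q$. Then (W1) holds, and the mean of $W$ over $\{0\}\times Q$ is $\kappa$.

Testing with functions of $\xi_1$ that vanish for $\xi_1\le0$ shows that the cross-sectional mean is constant. Expansion in the Neumann eigenfunctions of $Q$ then gives (W3).

The even reflection of $W|_{\xi_1<0}$ is harmonic in $|\xi|>1$ and belongs to $L^{2n/(n-2)}$. So it equals $c'E+O(|\xi|^{1-n})$, with the corresponding gradient bound. Testing with a cutoff equal to $1$ on the pipe and on $\{|\xi|\le2\}$ gives $c'=1$.

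**Case $n=2$.** Identify $\xi$ with $\xi_2-i\xi_1$. The Schwarz–Christoffel map
$$\Lambda(z)=\frac2\pi\Big(\sqrt{z^2-1}+\arcsin\frac1z\Big),\qquad\Lambda'(z)=\frac2\pi\frac{\sqrt{z^2-1}}z,$$
takes the upper half-plane onto $\Xi$. For $\xi=\Lambda(z)$ set
$$W(\xi)=-\frac1\pi\log\Big|\frac{2z}\pi\Big|-\frac12\max(\xi_1,0).$$
The first term is harmonic with zero Neumann data, and the second term produces the mean in (W1). The Laurent expansion $\Lambda(z)=2z/\pi+O(1/z)$ gives (W2).

The function $\Lambda(z)-\frac{2i}\pi\log z$ is holomorphic at $0$, and $\Lambda(it)=\frac{2i}\pi(\sqrt{1+t^2}-\operatorname{arsinh}\frac1t)$. Hence
$$\xi_1=\frac2\pi\Big(\log\frac2{|z|}-1\Big)+O(|z|)\qquad(z\to0).$$
Thus $W-\kappa$ and its gradient decay exponentially in the pipe. The cross-sectional mean of $W$ is affine in $\xi_1$, so it equals $\kappa$. ∎

Define
$$R_i=\begin{cases}\frac1\pi\log\frac{e\pi}{4\varepsilon\rho_i}+H_i,&n=2,\\[2pt] \kappa(\varepsilon\rho_i)^{2-n}+H_i,&n\ge3,\end{cases}\qquad\phi_i(v)=\varepsilon^{d/2}\big(\bar v(x_i)-m_i(v)\big).$$
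Note that $\varepsilon^dR_i=O(\theta)$.

**Lemma 9.** There are $w_1,w_2\in H^1(\Omega)$ such that:

(a) $|a(w_i,v)-\phi_i(v)|\le C\theta\,a(v)^{1/2}$ for all $v\in H^1(\Omega)$;

(b) $a(w_i,w_j)$ and $\phi_j(w_i)$ both equal $\delta_{ij}\varepsilon^dR_i+O(\theta^2)$;

(c) $\|\nabla w_i\|_{L^2(T)}\le C\sqrt\varepsilon$ and $\|\nabla_yw_i\|_{L^1(T)}\le C\varepsilon^{1+d/2}$;

(d) $\varepsilon^{d/2}\sup|\bar w_i|+\|w_i\|_{L^2(T)}+(\varepsilon\,b(w_i))^{1/2}\le C\theta$.

*Proof.* We construct $w_1$, and drop the index from $G,h,H,R$. The construction of $w_2$ is symmetric. Recall that $p_1=0$.

*Step 1: construction.* Let $r=\varepsilon\rho_1$. Put $W_r=r^{2-n}W(\cdot/r)$ if $n\ge3$, and $W_r=W(\cdot/r)+\frac1\pi\log\frac1r$ if $n=2$. By scaling, $W_r$ satisfies (W1) on $r\Xi$, with the mean taken over $\Gamma_1$. Define
$$Y=W_r-E=r^{2-n}(W-E)(\cdot/r)\quad\text{for }x<0,$$
$$Z=W_r+H-R=r^{2-n}(W-\kappa)(\cdot/r)\quad\text{for }x>0 .$$
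By (W3), $Z$ has zero cross-sectional means, and
$$\int e^{cx/\varepsilon}\big(|\nabla Z|^2+Z^2\big)\le C\varepsilon^{2-n}.\tag{17}$$

Fix a smooth cutoff $\chi$ supported in $B(0,\delta)$ and equal to $1$ on $B(0,\delta/2)$. Fix a smooth $\zeta(x)$ equal to $1$ for $x\le L/4$ and to $0$ for $x\ge L/3$. Put $h_r=h-(h-H)\chi(\delta\,\cdot/2r)$. Then $h_r=H$ on $\Gamma_1$, and
$$\sup|h_r-h|+\|\nabla(h_r-h)\|_{L^2}\le C\varepsilon .$$

The map $\Theta(x,y)=(x,y\rho_1/\rho(x))$ takes $T$ onto $T'=(0,L)\times rQ$ and fixes $\Gamma_1$. Its differential is $I+O(x+\varepsilon)$ and has a uniformly bounded inverse. Set
$$w=\begin{cases}\chi W_r+(1-\chi)E+h_r=G+\chi Y+(h_r-h)&\text{in }D_1,\\ R\zeta+(\zeta Z)\circ\Theta&\text{in }T,\\0&\text{in }D_2,\end{cases}\qquad w_1=\varepsilon^{d/2}w .$$
Both traces on $\Gamma_1$ equal $W_r+H$, so $w\in H^1(\Omega)$.

*Step 2: the equation.* We show that
$$a(w,v)=\bar v(0)-m_1(v)+R\int_T\zeta'\partial_xv+O(\varepsilon^{2-n/2})\,a(v)^{1/2}.\tag{18}$$
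Subtracting a constant, we may assume $m_1(v)=0$. By Poincaré's inequality and (6), the $H^1$ norms of $v$ on $D_1$ and on $T$ are then at most $Ca(v)^{1/2}$.

In the bell, first take $v$ smooth. Then
$$\int_{D_1}\nabla G\cdot\nabla v=v(p_1)=\int_{x<0}\nabla E\cdot\nabla(\chi v).$$
Moreover,
$$\nabla(\chi Y)\cdot\nabla v-\nabla Y\cdot\nabla(\chi v)=\nabla\chi\cdot(Y\nabla v-v\nabla Y),$$
and (W2) gives $|Y|+|\nabla Y|\le C\varepsilon$ on the support of $\nabla\chi$. Hence
$$\int_{D_1}\nabla w\cdot\nabla v=\int_{x<0}\nabla W_r\cdot\nabla(\chi v)+O(\varepsilon)\|\nabla v\|_{L^2(D_1)}.$$
By density, this holds for all $v\in H^1(D_1)$ with $m_1(v)=0$.

In the tube, let $\tilde v=v\circ\Theta^{-1}$. By (17), changing variables by $\Theta$ produces an error of at most
$$C\|(x+\varepsilon)\nabla(\zeta Z)\|_{L^2}\,a(v)^{1/2}\le C\varepsilon^{2-n/2}a(v)^{1/2}.$$
Moving $\zeta$ from $Z$ to $\tilde v$ produces an exponentially small error, again by (17). Thus
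$$\int_T\nabla w\cdot\nabla v=R\int_T\zeta'\partial_xv+\int_{T'}\nabla W_r\cdot\nabla(\zeta\tilde v)+O(\varepsilon^{2-n/2})\,a(v)^{1/2}.$$
The functions $\chi v$ and $\zeta\tilde v$ agree on $\Gamma_1$, so together they form a test function for (W1). Adding the two identities proves (18).

*Step 3: proof of (a) and (b).* We have $|T|\le C\varepsilon^d$ and $\varepsilon^{d/2}\varepsilon^{2-n/2}=\varepsilon^{3/2}$. So (18) gives (a).

For $i\ne j$, the quantities in (b) vanish because of the supports. Next, $\bar w=R\zeta$. By (W2), $\int_{\partial D_1}|\chi Y|\le C\varepsilon\log(1/\varepsilon)$. Since $m_1(G)=0$, we get $m_1(w)=O(\varepsilon\log(1/\varepsilon))$. Therefore
$$\phi_1(w_1)=\varepsilon^d(R-m_1(w))=\varepsilon^dR+O(\theta^2).$$
On the support of $\zeta'$, we have $\partial_xw=R\zeta'$ up to a term that is exponentially small in $L^2$. Taking $v=w$ in (18) therefore gives
$$a(w_1)=\varepsilon^dR+O(\theta^2)+O(\varepsilon^{3/2})\,a(w_1)^{1/2}.$$
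This implies first $a(w_1)=O(\theta)$, and then (b), since $\varepsilon^{3/2}\theta^{1/2}\le\theta^2$.

*Step 4: proof of (c) and (d).* By (17), $\|\nabla w_1\|_{L^2(T)}\le C\theta+C\sqrt\varepsilon\le C\sqrt\varepsilon$. Cauchy–Schwarz and (17) give
$$\int_T|\nabla_yw|\le C\varepsilon^{1-n/2}\Big(\int_Te^{-cx/\varepsilon}\Big)^{1/2}\le C\varepsilon .$$
This proves (c).

The first two bounds in (d) follow from $\bar w=R\zeta$, from (c), and from Poincaré's inequality on cross-sections. By (3), (4) and (c),
$$\varepsilon\int_\Sigma w_1^2\le C\varepsilon^{2d}R^2+C\varepsilon^3\le C\theta^2 .$$
Finally, $\int_{\partial D_1}w^2\le C\varepsilon^{2-n}$. Inside $B(0,2r)$ this follows by scaling. Outside it follows from $|w|\le C(|E|+|h|+1)$, which holds by (W2). Hence $\varepsilon\int_{\partial D_1}w_1^2\le C\varepsilon^2$, which completes (d). ∎

## 6. Proof of Theorem 3

Fix $k$, and write $\tau=\tau_k$ and $f=f_k$. By Lemma 5, $c\varepsilon^d\le\tau\le C\varepsilon$ and $\|f\|_{C^1}\le C$. Put
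$$q=a-\tau b,\qquad\|v\|^2=a(v)+\tau b(v),\qquad u=\varepsilon^{-d/2}Jf,$$
$$g_i=(-1)^i(Af')(x_i)=\varepsilon^{-d}\tau P_if(x_i).$$
The last equality is the boundary condition satisfied by $f$. We have $g_i=O(1)$, $a(u)=1$ and $\tau b(u)=1+O(\varepsilon)$.

The trace–Poincaré inequality on $D_1$ gives $m_1(v)^2\le C(a(v)+b(v))$. So (6) yields
$$\|v\|_{H^1(T)}+\varepsilon^{d/2}\sup|\bar v|\le C\|v\|.\tag{19}$$

**Step 1: the residual of $u$.** By (1) and the equation $\mathfrak a(f,\bar v)=\tau\mathfrak b(f,\bar v)$,
$$a(Jf,v)=\tau\mathfrak b(f,\bar v)-\int_Tf'\frac{\rho'}\rho\,y\cdot\nabla_yv .$$
Also
$$b(Jf,v)=\int_\Sigma fv+\sum_if(x_i)\big(P_im_i(v)-|\Gamma_i|\bar v(x_i)\big).$$
Combining these gives the exact identity
$$q(u,v)=\sum_ig_i\phi_i(v)+e(v),\qquad e=e_1+e_2,\tag{20}$$
where
$$e_1(v)=\varepsilon^{d/2}\sum_ig_i\frac{|\Gamma_i|}{P_i}\bar v(x_i),$$
$$e_2(v)=-\varepsilon^{-d/2}\Big[\int_Tf'\frac{\rho'}\rho\,y\cdot\nabla_yv+\tau\int_\Sigma f(v-\bar v)+\tau\varepsilon^{d-1}\int_0^L(S_\varepsilon-S)f\bar v\Big].$$
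Here $|\Gamma_i|=\varepsilon^dA(x_i)$. By (3), by (4) with $p=1$, and by (19),
$$|e_2(v)|\le C\varepsilon^{1-d/2}\|\nabla_yv\|_{L^1(T)}+C\varepsilon^2\|v\|.$$
We apply this to a general $v$, to $w_i$, and to $u$. Using $|T|\le C\varepsilon^d$, (19), Lemma 9 and $\phi_i(u)=0$, we obtain
$$|e(v)|\le C\varepsilon\|v\|,\qquad e(w_i)=O(\theta^2),\qquad q(u)=\tau\sum_iA(x_i)f(x_i)^2+O(\varepsilon^2).\tag{21}$$
The main term of $q(u)$ is at most $C\tau\mathfrak b(f)=C\varepsilon^d$.

**Step 2: the corrected quasimode.** Let $w=\sum g_iw_i$ and $U=u-w$. By (20), (21) and Lemma 9(a),(d),
$$q(U,v)=\sum_ig_i\big(\phi_i(v)-a(w_i,v)\big)+e(v)+\tau b(w,v)=O(\theta)\|v\|.\tag{22}$$
By (20), (21) and Lemma 9(b),(d),
$$q(U)=q(u)-2q(u,w)+a(w)-\tau b(w)=q(u)-\varepsilon^d\sum_iR_ig_i^2+O(\theta^2).\tag{23}$$
In particular $q(U)=O(\theta)$. Also $\tau b(U)=1+O(\theta)$.

**Step 3: passing to the eigenvalue.** In the Hilbert space $(H^1(\Omega),\|\cdot\|)$, the form $q$ is diagonal. Its eigenvalue on $u_j$ is $(\sigma_j-\tau)/(\sigma_j+\tau)$, and its eigenvalue on functions with zero trace is $1$.

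The limit eigenvalues are simple. So, by Theorem 1, all these numbers except the one with $j=k$ have modulus at least some $c>0$. Write $U=tu_k+U^\perp$ with $U^\perp$ orthogonal to $u_k$, and choose the sign of $u_k$ so that $t\ge0$. Then (22) gives $\|U^\perp\|\le C\theta$. Consequently
$$\tau t^2=1+O(\theta),\qquad q(U)=(\sigma_k-\tau)t^2+O(\theta^2).$$
Together with (21) and (23), this proves, in every dimension,
$$\frac{\sigma_k}{\tau_k}=1-\varepsilon^d\sum_iR_ig_i^2+\tau_k\sum_iA(x_i)f(x_i)^2+O(\theta^2).\tag{24}$$

**Step 4: the three formulas.** If $n=2$, then $\tau_k=\varepsilon\mu_k$, $f=V_k/\sqrt{\mu_k}$, $A(x_i)=2\rho_i$ and $g_i^2=\mu_kP_i^2V_k(x_i)^2$. Substituting in (24) gives (i).

If $n\ge3$, the second correction term in (24) is $O(\varepsilon^d)=O(\varepsilon^2)$, and
$$\varepsilon^dR_i=\varepsilon\kappa\rho_i^{2-n}+O(\varepsilon^2).$$
By Lemma 5, $g_i^2=(AV_k')(x_i)^2/\alpha_{k-1}+O(\varepsilon)$ for $k\ge2$, and $g_i^2=1/\mathcal R+O(\varepsilon)$ for $k=1$. Inserting (9) into (24) gives (ii) and (iii).

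**Step 5: eigenfunctions.** We have $tu_k-u=-w-U^\perp$ and $t=s_k^{-1/2}(1+O(\theta))$. By (19) and Lemma 9(c),(d), the function $s_k^{-1/2}u_k-u$ is $O(\sqrt\varepsilon)$ in $H^1(T)$ and $O(\theta)$ in $L^2(T)$.

Rescaling from $T$ to $T_1$ multiplies these norms by at most $\varepsilon^{-d/2}$. So the same two bounds hold on $T_1$ for
$$(\varepsilon^d/s_k)^{1/2}\,u_k(x,\varepsilon y)-f(x).$$
Inserting the value of $s_k$ and the expression for $f_k$ from Section 2 gives (iv). ∎
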